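# Routing in Polygonal Domains with Polylogarithmic Tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compact routing in the visibility graph of a polygonal domain with $n$ vertices and $h$ holes. Every vertex receives a *label* and a *routing table*. A packet is forwarded on the basis of its target's label and the current table alone. Banyassady et al. achieved stretch $1+\varepsilon$ with labels of $O(\log n)$ bits and tables of $O((1/\varepsilon+h)\log n)$ bits.

We remove the dependence on $h$. For every fixed $\varepsilon>0$, stretch $1+\varepsilon$ is possible with labels of $O(\log n)$ bits and tables of $O(\log^2 n)$ bits. A second scheme has labels of $O(\log n)$ bits independently of $\varepsilon$, and tables of $(\varepsilon^{-1}\log n)^{O(1)}$ bits. Neither scheme uses a packet header, and the bounds do not depend on the coordinates. The preprocessing time is polynomial.

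## 1 Introduction

A routing scheme distributes knowledge of a network among its nodes, so that a packet can find its target by local decisions. The routes should be nearly shortest, and each node should store little. Recording the first edge of a shortest path for every target gives optimal routes, but takes $\Theta(n\log n)$ bits per node. In general graphs, constant stretch requires tables of polynomial size [21]. Much less suffices for trees [23, 26], doubling metrics [17] and planar graphs. For planar graphs, Thorup [24] obtains stretch $1+\varepsilon$ with labels and tables of $O(\varepsilon^{-1}\log n)$ words.

Banyassady et al. [1] introduced the problem for the visibility graph of a polygonal domain with $n$ vertices and $h$ holes. Their scheme has stretch $1+\varepsilon$, labels of $O(\log n)$ bits and tables of $O((1/\varepsilon+h)\log n)$ bits. For $h=\Theta(n)$ this is no better than the trivial solution, and they asked for smaller tables.

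Later work treats special domains and allows longer routes. For convex obstacles, Inkulu and Kumar [14] speed up the preprocessing, with an additive error and tables roughly quadratic in $h$. Gaur and Inkulu obtain stretch $(2+\varepsilon)\log n$ in simple polygons after near-linear preprocessing [11]. Among convex obstacles they obtain stretch $(7+\varepsilon)\log h$ [12], and their table size still contains the term $h\log n$. We know of no earlier scheme for polygonal domains with stretch $1+\varepsilon$ and tables sublinear in $h$.

Distances in polygonal domains are better understood than routes. They have compact approximate oracles [25]. They also form planar metrics [2], so they can be covered by $\varepsilon^{-O(1)}$ trees with stretch $1+\varepsilon$ [4]. These trees, however, need not be subgraphs of the visibility graph. Results for planar or path-separable graphs [9, 24] do not apply directly either. A visibility graph may be complete, and a packet can neither turn nor consult a table where two edges cross.

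We show that polylogarithmic tables suffice for any number of holes, in the model of [1] and with logarithmic labels. We first treat one distance scale at a time. For this we apply tools for planar graphs to unions of triangles, which we call *patches*, and we use cones to return to the visibility graph. We then combine all scales so that each vertex remembers only $O(\log n)$ of them.

For fixed $\varepsilon$, our tables have $O(\log^2 n)$ bits. This improves on [1] whenever $h=\omega(\log n)$, and exponentially so for $h=n^{\Omega(1)}$. The scheme of [1] remains preferable when there are few holes, and we do not match its $O(n^2\log n)$ preprocessing time.

## 2 Preliminaries

Let $P$ be a closed polygonal domain bounded by $h$ disjoint simple polygons, and let $V$ be its set of $n$ vertices. As in [1], no three vertices are collinear. The *visibility graph* $\mathrm{VG}(P)$ joins $p,q\in V$ by an edge of Euclidean length $|pq|$ if the segment $pq$ lies in $P$. We write $d(x,y)$ for the length of a shortest path in $P$. Between vertices, this is the distance in $\mathrm{VG}(P)$.

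A *routing scheme* assigns bit strings $\ell(p)$ and $\rho(p)$, the *label* and the *routing table*, to each $p\in V$. A packet at $p$ with target $q\ne p$ moves to a neighbor of $p$ that is determined by $\rho(p)$ and $\ell(q)$. The packet carries no other information. The scheme has *stretch factor* at most $\sigma$ if every packet from $p$ reaches $q$ along a path of length at most $\sigma\, d(p,q)$. Our result is the following.

**Theorem 2.1.** *Let $P$ be a polygonal domain with $n$ vertices and any number of holes, and let $0<\varepsilon<1$. Then $\mathrm{VG}(P)$ has routing schemes of stretch factor at most $1+\varepsilon$ with*

*(a) labels of $O(\varepsilon^{-12}\log n)$ bits and tables of $O(\varepsilon^{-28}\log^2 n)$ bits;*

*(b) labels of $O(\log n)$ bits and tables of $O(\varepsilon^{-24}\log^{23} n)$ bits.*

*All hidden constants are absolute. Both schemes can be computed in expected polynomial time.*

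We have not optimized the exponents. Running times refer to a real RAM with square roots and rounding.

We may assume that $P$ is bounded. Otherwise we enclose it in a triangle so large that no route of stretch $2$ between original vertices visits a corner.

We use four known results, whose proofs give (expected) polynomial-time constructions.

**Fact A** (van Renssen and Wong [22]). *The visibility graph of disjoint simple polygonal obstacles in general position has a plane spanning subgraph that preserves distances up to a factor of $2$.*

This also holds with an outer boundary. Replace its leftmost vertex $v$ by two nearby points on the incident edges, and open a channel from there to the left. With a few very distant vertices, the exterior becomes a simple obstacle. Paths of stretch $2$ avoid the distant vertices. Now let the two points tend to $v$.

**Fact B** (Chang et al. [5, Theorem 1.2]). *Let $H$ be a connected planar graph with positive edge lengths, and let $\delta>0$. The nodes of $H$ can be partitioned into clusters, each inducing a connected subgraph of diameter at most $\delta$, with the following property. After the clusters are contracted, any two nodes $u,v$ are joined by a path with $O(1+d_H(u,v)/\delta)$ edges.*

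Given a linear order on the nodes of a graph, $u$ *weakly $r$-reaches* $v$ if $v$ is the smallest node on some path from $u$ to $v$ with at most $r$ edges.

**Fact C** (van den Heuvel et al. [13]). *For $r\ge1$, every planar graph has an order in which each node weakly $r$-reaches $O(r^3)$ nodes.*

**Fact D** ([16, 18]; see also Filtser [10, Theorem 1]). *There are constants $\chi$ and $\kappa$ such that, for every $r>0$, every planar graph with positive edge lengths has $\chi$ partitions into parts of diameter at most $\kappa r$ such that each ball of radius $r$ lies in a part of one of them.*

Fact D applies to $(V,d)$, since turning the crossings of $\mathrm{VG}(P)$ into nodes does not change the distances between vertices.

## 3 Cones in Patches

Fix a triangulation $\mathcal T$ of $P$ with vertex set $V$. For each $v\in V$, choose a *home triangle* that contains an initial piece of the bisector of the inner angle at $v$.

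A *patch* is any set $R$ of triangles of $\mathcal T$. Gluing its closed triangles along their common edges gives a surface $\Sigma_R$. This is the union of the triangles, except that a vertex splits into one *corner* for each maximal fan of triangles of $R$ around it. Pulling these corners slightly apart embeds $\Sigma_R$ in the plane.

Let $d_R$ be the shortest path distance in $\Sigma_R$, which may be infinite. Let $V_R$ be the set of vertices whose home triangle is in $R$. We identify each of them with its corner in the home triangle. If $R'\subseteq R$, then $V_{R'}\subseteq V_R$, and every path in $\Sigma_{R'}$ is also a path in $\Sigma_R$.

A fan without the home triangle lies on one side of the bisector, so its angle is less than $\pi$. Hence $\Sigma_R$ is locally convex everywhere outside $V_R$, which gives the following.

**Observation 3.1.** *A shortest path in $\Sigma_R$ bends only at points of $V_R$. If its endpoints are in $V_R$, it is a path in $\mathrm{VG}(P)$.*

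The next lemma adapts the cone argument of Yao [27] and Clarkson [7], which is also used in [1, Lemma 3.1].

**Lemma 3.2.** *Let $t\ge1$. Every point $x\in\Sigma_R$ has a set $N(x)\subseteq V_R\setminus\{x\}$ of $O(t)$ vertices, visible from $x$ in $\Sigma_R$, with the following property. For each $q\in V_R\setminus\{x\}$ with $d_R(x,q)<\infty$, some $s\in N(x)$ satisfies*
$$|xs|\le(1+1/t)\,\bigl(d_R(x,q)-d_R(s,q)\bigr).$$

*Proof.* Divide the directions at $x$ into $O(t)$ closed cones of angle at most $1/(2t)$. From each cone, put a nearest visible vertex of $V_R\setminus\{x\}$ into $N(x)$, if there is one. Let $xv$ be the first edge of a shortest path to $q$, and let $s$ be the vertex chosen in its cone. Let $s'$ be the point of $xv$ with $|xs'|=|xs|$.

We claim that the triangle $xss'$ lies in $\Sigma_R$. Scale it about $x$, and let $\lambda\le1$ be the largest factor for which it does. If $\lambda<1$, all points of the scaled triangle are visible from $x$ and closer than $s$. Its base therefore avoids $V_R$, and $\Sigma_R$ is locally convex along the base. Both legs continue beyond the base, so the triangle can be enlarged, a contradiction.

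Thus $d_R(s,q)\le|ss'|+d_R(x,q)-|xs|$. The lemma follows from $|ss'|\le|xs|/(2t)$. ∎

Let $N[x]$ consist of $N(x)$ together with $x$ itself if $x\in V_R$. For every $q\in V_R$ at finite distance from $x$, there is then a vertex $c\in N[x]$ with
$$|xc|+d_R(c,q)\le(1+1/t)\,d_R(x,q).\tag{1}$$

The *depth* $\operatorname{dep}(v)$ of a vertex in a rooted tree is the length of its path from the root.

**Lemma 3.3.** *Each $c\in V_R$ is the root of a tree in $\mathrm{VG}(P)$, with edges in $\Sigma_R$, that spans the vertices $v\in V_R$ with $d_R(c,v)<\infty$. Every such $v$ has $O(t)$ children and $\operatorname{dep}(v)\le(1+1/t)\,d_R(c,v)$.*

*Proof.* Direct an edge from each $u\in V_R$ to every vertex of $N(u)$. Applying Lemma 3.2 repeatedly and summing, we find a directed path from $c$ to $v$ of length at most $(1+1/t)\,d_R(c,v)$. Take a shortest path tree from $c$ in this digraph. ∎

## 4 Routing at a Single Scale

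A *partial scheme* with range $D$ consists of $k$ linear orders on $V$ and at most $m$ *rules* at each vertex $p$. A rule is a triple $(I,s,\varphi)$. Here $I\not\ni p$ is an interval in one of the orders, $s$ is a neighbor of $p$ in $\mathrm{VG}(P)$, and $\varphi\le2D$ is the *price*. The rule offers to deliver a packet to any target in $I$, starting with the edge $ps$, along a path of length at most $\varphi$.

Let $\Phi(p,z)$ be the least price of a rule at $p$ with $z\in I$, or $\infty$ if there is none. Put $\Phi(z,z)=0$. The scheme has *error* $E\le D$ if

- **(P1)** $\Phi(p,z)\le d(p,z)+E$ whenever $d(p,z)\le D$;
- **(P2)** $|ps|+\Phi(s,z)\le\varphi$ for every rule $(I,s,\varphi)$ at $p$ and every $z\in I$.

By (P2), following cheapest rules from $s$ leads to $z$. Therefore
$$d(p,z)\le\varphi\le2D\quad\text{for all }z\in I.\tag{2}$$

In the constructions below, we discard rules with an empty interval or a price above $2D$. If an interval at $p$ contains $p$, we remove $p$ and split the rule in two. Throughout this section, $t$ is a sufficiently large integer and $\delta=D/t$.

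### 4.1 Few Rules

Let $\mathcal T$ be a triangulation that contains the spanner of Fact A. Take a square grid of side $\delta$ such that no grid line contains a vertex and no grid point lies on an edge of $\mathcal T$. Let $H$ be the plane graph formed by $\mathcal T$ and the parts of the grid lines inside $P$. Its *nodes* are the vertices and all intersection points. Its edges are shorter than $2\delta$, and every point of a triangle is within $2\delta$ of a node in that triangle.

**Lemma 4.1.** *If $a,b$ are nodes with $d(a,b)\le5\delta$, then $d_H(a,b)=O(\delta)$.*

*Proof.* Let $\pi$ be a shortest path from $a$ to $b$ in $P$. Enclose it in a square $Q$ of side $O(\delta)$ that is bounded by grid lines. Call a triangle *anchored* if it has a vertex in $Q$. Let $U$ be the union of the sets $\tau\cap Q$ over all unanchored triangles $\tau$. Since $U$ contains no vertex of $P$, it is locally convex, and so its components are convex.

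Consider a component of $U$, or a set $\tau\cap Q$ for any triangle $\tau$. It is a convex polygon of perimeter $O(\delta)$ whose boundary lies in $H$. Each interior node is joined to this boundary along a grid line. Hence any two of its nodes have distance $O(\delta)$ in $H$. This settles the case $\pi\subseteq U$.

Otherwise, let $\tau$ be the first anchored triangle met by $\pi$. Either $a\in\tau$, or the component of $U$ containing $a$ shares a segment $e\cap Q$ with $\tau$, for an edge $e$ of $\tau$. The endpoints of this segment are nodes. In both cases, $d_H(a,u)=O(\delta)$ for a vertex $u$ of $\tau$. In the same way, $d_H(b,v)=O(\delta)$ for some $v\in V$. Then $d(u,v)=O(\delta)$, and $d_H(u,v)\le2d(u,v)$ by the choice of $\mathcal T$. ∎

We now find hubs through which nearly shortest paths pass. Weak reachability was used in a related way for minor-free metrics by Bourneuf and Pilipczuk [3].

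**Lemma 4.2.** *There is a family of pairs $(R,x)$, with $R$ a patch and $x\in\Sigma_R$, such that*

*(i) each vertex $v$ satisfies $v\in V_R$ and $d_R(x,v)\le4D$ for only $O(t^5)$ pairs;*

*(ii) for all $p,z\in V$ with $d(p,z)\le D$, some pair has $p,z\in V_R$ and $d_R(p,x)+d_R(x,z)\le d(p,z)+O(\delta)$.*

*Proof.* Apply Fact B to $H$ and $\delta$, and contract the clusters. Order the resulting planar graph $\check H$ by Fact C, where $r$ is a sufficiently large constant times $t$. For a cluster $C$, let $K(C)$ be the set of nodes whose clusters weakly $r$-reach $C$. Let $R$ be the set of triangles that contain a node of $K(C)$, and let $x$ be any node of $C$. All triangles at $x$ are in $R$, so $x$ is a well-defined point of $\Sigma_R$. We take one such pair for each $C$.

(i) If $v\in V_R$, the home triangle of $v$ contains a node $a\in K(C)$. We have $|ax|=O(r\delta)=O(D)$, and hence $|av|=O(D)$. The home triangle contains $O(t^2)$ nodes this close to $v$, and each of them lies in $O(t^3)$ sets $K(C)$.

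(ii) Let $\pi$ be a shortest path from $p$ to $z$. Divide it by points $y_0,\dots,y_t$ into pieces of length at most $\delta$. For each $j$, choose a node $u_j$ within $2\delta$ of $y_j$, in a triangle containing $y_j$. In each triangle $\tau$ that meets $\pi$, choose a node $w_\tau$ within $2\delta$ of $\pi\cap\tau$. Then $d(u_j,u_{j+1})\le5\delta$, and each $w_\tau$ has distance at most $5\delta$ from some $u_j$.

By Lemma 4.1 and Fact B, the clusters of each of these pairs are joined by a path with $O(1)$ edges in $\check H$. The union $J$ of these paths is connected and has diameter $O(t)$, which is at most $r$. Let $C$ be the smallest cluster of $J$, and let $(R,x)$ be its pair. All nodes in clusters of $J$ belong to $K(C)$. In particular, every triangle that meets $\pi$ is in $R$. Thus $p,z\in V_R$, and $\pi$ is a path in $\Sigma_R$.

Within $J$, the cluster $C$ is $O(1)$ edges away from the cluster of some $u_j$. So $H$ has a path of length $O(\delta)$ from $x$ to $u_j$ with all its nodes in $K(C)$. Every triangle that meets this path contains one of its nodes and therefore belongs to $R$. Appending the segment $u_jy_j$ gives $d_R(x,y_j)=O(\delta)$, and (ii) follows. ∎

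**Lemma 4.3.** *There is a partial scheme with range $D$, error $D/t$, $k=O(t^6)$ and $m=O(t^{14})$.*

*Proof.* It suffices to achieve error $O(\delta)$ and then multiply $t$ by a constant.

For each pair $(R,x)$ and each $c\in N[x]$ with $|xc|\le2D$, take the tree of Lemma 3.3 with root $c$, and delete its vertices of depth greater than $2D$. By Lemma 4.2(i), each vertex lies in at most $k=O(t^6)$ trees.

Let $d(p,z)\le D$. Choose $(R,x)$ by Lemma 4.2(ii), and choose $c$ by (1) with $q=z$. In the tree of $c$,
$$\operatorname{dep}(p)+\operatorname{dep}(z)\le(1+1/t)\bigl(d_R(p,x)+|xc|+d_R(c,z)\bigr)\le d(p,z)+O(\delta).\tag{3}$$
The right side is at most $2D$. So this tree is one of ours, and it retains $p$ and $z$.

We use interval routing [23] in the trees. Each vertex numbers its trees arbitrarily. The $j$th order sorts the vertices by their $j$th tree, then by their depth in it rounded up to a multiple $\lambda$ of $\delta$, and then by preorder. Vertices with fewer than $j$ trees come last. A *block* is the set of vertices with a given tree and a given $\lambda$ in one order.

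For each tree containing $p$ and each block of this tree, we create the following rules at $p$.

- For each child $s$ of $p$, a *down rule* sends the targets of the block that lie in the subtree of $s$ to $s$. Its price is $\lambda-\operatorname{dep}(p)$.
- If $p$ is not the root, an *up rule* sends the whole block to the parent of $p$. Its price is $\lambda+\operatorname{dep}(p)$.

There are at most $k$ trees, $O(kt)$ blocks per tree and $O(t)$ rules per block. Hence $m=O(t^{14})$.

Property (P1) follows from (3). For (P2), consider a rule of price $\varphi$ that sends $z$ to $s$. If $s=z$, then $|ps|\le\varphi$ because $\lambda\ge\operatorname{dep}(z)$. Otherwise $s$ has a rule for $z$ of price exactly $\varphi-|ps|$. It is a down rule if we moved down or reached the root, and an up rule otherwise. ∎

### 4.2 A Single Order

The second construction uses shortest path separators and portals, following Lipton and Tarjan [20] and Thorup [24]. Targets with nearly equal distances to the portals will share their rules. We count the resulting classes with a known VC-dimension argument for planar metrics (see [6, 15, 19]), and include a proof for patches.

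**Lemma 4.4.** *Let $B_1,\dots,B_M$ be closed balls in $\Sigma_R$. The points $z\in\Sigma_R$ give $O(M^4)$ different sets $\{i: z\in B_i\}$.*

*Proof.* By the Sauer–Shelah lemma, it suffices to show that no five indices are shattered. Suppose that $1,\dots,5$ are, and let $B_i$ have center $y_i$ and radius $r_i$. For each pair $\{i,j\}$, choose a point $z_{ij}$ that lies in $B_i$ and $B_j$ but not in the other three balls. Draw $K_5$ by joining $y_i$ and $y_j$ to $z_{ij}$ along shortest paths.

Since $\Sigma_R$ embeds in the plane, the Hanani–Tutte theorem gives two nonadjacent edges that meet. Say the path from $y_1$ to $z_{12}$ meets the path from $y_3$ to $z_{34}$. Exchanging their ends yields $d_R(y_1,z_{34})+d_R(y_3,z_{12})\le r_1+r_3$. This contradicts $z_{34}\notin B_1$ and $z_{12}\notin B_3$. ∎

**Pieces.** Let $T$ be a shortest path tree of $\mathrm{VG}(P)$ with any root. It is plane [1, Observation 4.1], and we now let $\mathcal T$ be a triangulation that contains it. Complete $\mathcal T$ to a triangulation of the sphere by adding *dummy* triangles outside $P$, with curved edges if necessary.

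The edges not in $T$ form a spanning tree of the dual graph, with maximum degree $3$. Split this dual tree recursively at balanced edges until single triangles remain. This gives a binary hierarchy of depth $L=O(\log n)$, whose members we call *pieces*. We assume that $t\ge20L$.

At most $L$ edges of the dual tree leave a piece $A$. The edges with exactly one incident triangle in $A$ form the symmetric difference of the corresponding fundamental cycles. Thus they consist of at most $L$ edges outside $T$ and the symmetric difference of at most $2L$ root paths of $T$. The latter splits into $O(L)$ downward paths. We call these paths, and those of the single edges that lie in $P$, the *gates* of $A$. Every gate is a shortest path in $P$.

Let $R(A)$ be the patch of all triangles of $\mathcal T$ that

- belong to $A$, or
- share an edge with a triangle of $A$, or
- have a vertex whose parent edge in $T$ is an edge of a triangle of $A$.

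We write $\Sigma_A$, $V_A$ and $d_A$ for this patch. It contains all triangles of $\mathcal T$ at the edges and at the inner vertices of a gate. So each gate is a path in $\Sigma_A$. Also, $A'\subseteq A$ implies $R(A')\subseteq R(A)$. A given triangle lies in $R(A)$ only if $A$ contains one of at most $1+3+6$ specific triangles. Hence each vertex belongs to $V_A$ for $O(L)$ pieces.

The *targets* of $A$ are the vertices whose home triangle is in $A$ itself.

**Portals.** Starting at one end, mark points at spacing $\delta$ along each gate of $A$. The set $Y_A$ of *portals* contains each $y\in N[x]$ with $|xy|\le6D$, where $x$ is a mark and $N[x]$ is taken in $\Sigma_A$. It also contains every portal of the parent of $A$ that lies in $V_A$.

Since gates are shortest paths, a ball of radius $O(D)$ in $(P,d)$ contains $O(t)$ marks of each gate. Summing over $A$ and its ancestors, such a ball contains $O(L^2t^2)$ portals of $A$.

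**Lemma 4.5.** *Let $A'\subseteq A$ be pieces, let $u\in V_A$, and let $z$ be a target of $A'$ with $d_A(u,z)\le2D$. Then*

*(i) $u\in V_{A'}$ and $d_{A'}(u,z)=d_A(u,z)$, or*

*(ii) some $y\in Y_{A'}$ satisfies $d_A(u,y)+d_{A'}(y,z)\le d_A(u,z)+5\delta$.*

*If $u\in Y_A$, then (ii) holds.*

*Proof.* A shortest path from $u$ to $z$ in $\Sigma_A$ runs through a sequence of triangles. Turning around a corner costs nothing. So we may assume that consecutive triangles share an edge, and that the sequence leads from the home triangle of $u$ to that of $z$.

If all these triangles belong to $A'$, then (i) holds. If moreover $u\in Y_A$, then $u\in Y_{A'}$ by inheritance, and (ii) holds with $y=u$.

Otherwise, the path leaves the last triangle outside $A'$ at a point $x$ on a gate of $A'$. Then $d_A(u,x)+d_{A'}(x,z)=d_A(u,z)$. Let $x'$ be a mark within $\delta$ of $x$ along the gate, so that $d_{A'}(x',z)\le3D$. By (1), some $y\in N[x']$ has
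$$|x'y|+d_{A'}(y,z)\le d_{A'}(x',z)+3\delta\le d_{A'}(x,z)+4\delta.$$
In particular $|x'y|\le 6D$, so $y$ is a portal. Since $d_A(u,y)\le d_A(u,x)+\delta+|x'y|$, we obtain (ii). ∎

**Lemma 4.6.** *There is a partial scheme with range $D$, error $D/t$, $k=1$ and $m=O(t^{12}\log^{21}n)$.*

*Proof.* We achieve error $O(L\delta)$ with $m=O(L^9t^{12})$. Replacing $t$ by a constant multiple of $Lt$ then gives the lemma and justifies the assumption $t\ge20L$.

*The order.* The *$A$-signature* of a target $z$ of $A$ has one entry for each $y\in Y_A$. The entry is $\lceil d_A(y,z)/\delta\rceil$ if $d_A(y,z)\le2D$, and $\infty$ otherwise.

We partition the targets of each piece into *classes*, each with a *leader*. In a leaf, every target forms its own class. In any other piece $A$, we merge those classes of the two children whose leaders have the same $A$-signature. One of these leaders leads the merged class. The classes form a laminar family, so there is one order in which all of them are intervals.

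*The rules.* Fix $z\in V$, and let $A_0\supset\dots\supset A_l$ be the pieces that have $z$ as a target. Write $d_j$ for $d_{A_j}$, and let $z_j$ be the leader of the class of $z$ in $A_j$. Thus $z_l=z$, and $z_j$ and $z_{j+1}$ have the same $A_j$-signature. For $j<l$ and $p\in V_{A_j}$, define
$$f_j(p)=\min_{y\in Y_{A_{j+1}}}\bigl(d_j(p,y)+d_{j+1}(y,z_{j+1})\bigr)+6(L-j)\delta.$$
For $p\in V_{A_l}$, define $f_l(p)=d_l(p,z)$.

For $j<l$, the function $f_j$ depends only on the class of $z$ in $A_{j+1}$. If $f_j(p)\le2D$, fix a minimizer $y$. If $y\ne p$, we give $p$ a rule for this class. It has price $f_j(p)$ and follows the first edge of a shortest path to $y$ in $\Sigma_{A_j}$.

For $j=l$ and $p\neq z$, we give $p$ a rule for $\{z\}$. It has price $f_l(p)$ and follows a shortest path to $z$ in $\Sigma_{A_l}$.

*Property (P2).* We show by downward induction on $j$ that
$$\Phi(p,z)\le f_j(p)\quad\text{whenever }p\in V_{A_j}\text{ and }f_j(p)\le2D.\tag{4}$$
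This is immediate unless $j<l$ and the minimizer is $p$ itself. In that case $p\in Y_{A_{j+1}}$, and it suffices to show $f_{j+1}(p)\le f_j(p)$. This is clear for $j+1=l$. Otherwise, the equal signatures give
$$d_{j+1}(p,z_{j+2})\le d_{j+1}(p,z_{j+1})+\delta\le2D.$$
By Lemma 4.5(ii),
$$f_{j+1}(p)\le d_{j+1}(p,z_{j+1})+6\delta+6(L-j-1)\delta=f_j(p).$$
This proves (4). If a rule of price $f_j(p)$ leads to $s$, then $s\in V_{A_j}$ by Observation 3.1, and $f_j(s)\le f_j(p)-|ps|$. So (4) implies (P2).

*Property (P1).* Let $d(p,z)\le D$. Let $j$ be the largest index with $p\in V_{A_j}$ and $d_j(p,z)=d(p,z)$; the index $0$ qualifies. If $j=l$, we are done by (4). Otherwise, Lemma 4.5 gives a portal $y\in Y_{A_{j+1}}$ with
$$d_j(p,y)+d_{j+1}(y,z)\le d(p,z)+5\delta.$$

For $i=l-1,\dots,j+1$ in turn, apply Lemma 4.5(ii) to $A_i\subseteq A_{j+1}$, the portal $y$ and the target $z_{i+1}$. We obtain a portal of $A_i$. Its $d_i$-distances to $z_{i+1}$ and $z_i$ differ by at most $\delta$, since their $A_i$-signatures agree. Hence
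$$d_{j+1}(y,z_i)\le d_{j+1}(y,z_{i+1})+6\delta.$$
All distances in this argument stay below $D+(6L+5)\delta\le2D$, so Lemma 4.5 applies and the signature entries are finite. It follows that $f_j(p)\le d(p,z)+(12L+5)\delta\le2D$, and (4) gives (P1).

*The number of rules.* A vertex $p$ has rules for the classes of $O(L)$ pieces. A leaf has at most three classes. In any other piece $A$, the leaders have distinct signatures. If $p$ has a rule for a class, its leader is within distance $2D$ of $p$. The leader's signature is therefore determined by its membership in the $d_A$-balls of radii $0,\delta,\dots,2D$ around the portals within distance $4D$ of $p$. There are $O(L^2t^3)$ such balls. By Lemma 4.4, $p$ has rules for $O(L^8t^{12})$ classes of $A$. ∎

## 5 The Routing Scheme

We now combine partial schemes into a routing scheme of stretch $1+5\varepsilon$. We assume that $\varepsilon$ is smaller than a suitable constant and that $1/\varepsilon=O(n)$.

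There will be two kinds of priced rules, and the packet always follows a cheapest one. *Scale rules* guarantee the stretch, but there are too many of them to store. *Tree rules* apply only to certain targets, but they are more accurate and make most scale rules unnecessary.

### 5.1 Scale Rules

Let $a_1$ be the smallest distance between two vertices. Let $a_{i+1}$ be the smallest such distance above $a_i/\varepsilon$, as long as one exists. Every distance between two vertices lies in some interval $[a_i,a_i/\varepsilon]$. Put
$$D_i=2a_i/\varepsilon,\qquad\delta_i=\varepsilon a_i=\varepsilon^2D_i/2.$$
For each scale $i$, take a partial scheme with range $D_i$, error $\delta_i$ and parameters $k$ and $m$. Also take the partitions $\mathcal P_{i,1},\dots,\mathcal P_{i,\chi}$ of $V$ given by Fact D for $r=3D_i$.

We merge the orders of all scales into $3\chi k$ orders. Nesting partitions at well-separated scales is a standard device; see, for example, [4, 18].

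There is one *hierarchy* for each $g\in\{1,\dots,\chi\}$ and each residue modulo $3$. It processes the scales with this residue in increasing order. It maintains a partition of $V$ into *groups*, each with a *representative* and $k$ linear orders. Initially the groups are singletons.

Let $z_i(q)$ be the representative of the group of $q$ just before scale $i$ is processed. Call a representative $z$ *deep* if all vertices within distance $2D_i$ of $z$ lie in the same part of $\mathcal P_{i,g}$.

At scale $i$, we merge all groups whose representatives lie in a common part, and we keep one of these representatives. The $j$th order of the merged group concatenates the $j$th orders of the old groups. Groups with deep representatives come first, sorted by the positions of their representatives in the $j$th order of partial scheme $i$. After the last scale, we concatenate the remaining groups to get $k$ orders on $V$.

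**Lemma 5.1.** *In every hierarchy that processes scale $i$, we have $d(q,z_i(q))\le\delta_i$. For each rule $(I,s,\varphi)$ of partial scheme $i$, the set*
$$\hat I=\{q: z_i(q)\text{ is deep and lies in }I\}$$
*is an interval in one of the $k$ final orders.*

*Proof.* A merge at scale $i'$ moves the representative of $q$ by at most $3\kappa D_{i'}$. Summing over $i'\le i-3$ gives at most $6\kappa\varepsilon^3D_i\le\delta_i$.

Suppose that the rule belongs to $p$ and that $I$ is an interval in the $j$th order. By (2), all deep representatives in $I$ lie in the part that contains $p$. Their groups are therefore consecutive in the $j$th order of one merged group. Later merges preserve this. ∎

For each such rule at $p$ and each such hierarchy, we give $p$ a *scale rule*. It sends the targets in $\hat I$ to $s$, at price $\varphi+3\delta_i$.

### 5.2 Tree Rules

Arrange the vertices in a sequence. Call $c$ a *record* of $p$ if $c$ is strictly closer to $p$ than every vertex earlier than $c$. These are the least-element lists of Cohen [8].

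**Lemma 5.2.** *There is a sequence in which every vertex has $O(\log n)$ records.*

*Proof.* Fill the sequence from the back. Give each $p\in V$ the weight $2^{b}$, where $b$ is the number of its records placed so far. Let $S$ be the set of unplaced vertices. Placing $c\in S$ next doubles the weight of exactly those $p$ whose unique nearest vertex in $S$ is $c$. For some $c$, this multiplies the total weight by at most $1+1/|S|$. The final weight is thus at most $n(n+1)$. ∎

Fix such a sequence and put $\gamma=\varepsilon^2/50$. Let $\mu(c)$ be the distance from $c$ to the nearest earlier vertex, with $\mu(c)=\infty$ for the first vertex.

We define an auxiliary tree $F$ on $V$, rooted at the first vertex. The parent of $v$ is the latest vertex $c$ that is earlier than $v$ and satisfies $d(v,c)\le\gamma\mu(c)$.

**Lemma 5.3.** *Every descendant $q$ of $c$ in $F$ has $d(q,c)\le2\gamma\mu(c)$. Every vertex $q$ with $d(q,c)\le\gamma\mu(c)/2$ is a descendant of $c$.*

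*Proof.* A child $v$ of $c$ has $\mu(v)\le d(v,c)\le\gamma\mu(c)$. The first claim follows by summing a geometric series.

For the second, we may assume that $q\ne c$ and that $c$ is not the root. Then $q$ is later than $c$, since $d(q,c)<\mu(c)$. Let $v$ be the highest ancestor of $q$, possibly $q$ itself, that is later than $c$. We have
$$d(v,c)\le2\gamma\mu(v)+d(q,c)\le2\gamma\, d(v,c)+d(q,c),$$
so $d(v,c)\le\gamma\mu(c)$. Thus $c$ is a candidate for the parent of $v$. By the choice of $v$, its parent is not later than $c$, so it equals $c$. ∎

For each $c\in V$, apply Lemma 3.3 to the whole of $P$ with $t=1/\gamma$, and delete all vertices of depth greater than $2\gamma\mu(c)$. Call the resulting tree $T_c$. It contains all children of $c$ in $F$. If $p\in T_c$ and $e$ is earlier than $c$, then
$$d(p,c)\le2\gamma\mu(c)<(1-2\gamma)\mu(c)\le d(p,e).\tag{5}$$
So $c$ is a record of $p$, and $p$ lies in $O(\log n)$ trees $T_c$.

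Let $p\in T_c$, and let $q$ be a proper descendant of $c$ in $F$. Let $c'$ be the child of $c$ in $F$ whose subtree contains $q$. The *tree rule* of $c$ moves the packet one step towards $c'$ in $T_c$, as follows. Depths refer to $T_c$.

- If $p$ is a proper ancestor of $c'$ in $T_c$, the packet moves *down* towards $c'$. The price is $(1+6\gamma)\operatorname{dep}(c')-\operatorname{dep}(p)$.
- Otherwise, it moves *up* to the parent of $p$. The price is $(1+6\gamma)\operatorname{dep}(c')+\operatorname{dep}(p)$.

By Lemma 5.3,
$$d(c',q)\le2\gamma\mu(c')\le2\gamma\, d(c,c').\tag{6}$$

### 5.3 Labels and the Routing Function

Take two preorders of $F$. In the *first*, the children of each $c$ are sorted by a preorder of $T_c$. In the *second*, they are sorted by their depth in $T_c$.

The label $\ell(q)$ lists the ranks of $q$ in these two orders and in the $3\chi k$ orders of Section 5.1. It has $O(k\log n)$ bits. The first rank identifies a vertex, and we use it to name neighbors in the tables.

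A packet at $p$ with target $q\ne p$ follows a cheapest rule, of either kind, that applies to $q$. We denote its price by $\Psi(p,q)$, and we put $\Psi(q,q)=0$.

## 6 Analysis

We bound the table size, the stretch factor and the preprocessing time. The first two bounds rely on the following estimate.

**Lemma 6.1.** *For all $p,q\in V$, we have $\Psi(p,q)\le(1+5\varepsilon)\,d(p,q)$.*

*Proof.* Let $d(p,q)\in[a_i,a_i/\varepsilon]$. Choose $g$ such that the ball of radius $3D_i$ around $q$ lies in a part of $\mathcal P_{i,g}$. In the corresponding hierarchy, $z=z_i(q)$ is within $\delta_i$ of $q$. Hence $z$ is deep, $z\ne p$, and $d(p,z)\le D_i$. By (P1), $p$ has a scale rule for $q$ of price at most $d(p,z)+4\delta_i\le d(p,q)+5\varepsilon a_i$. ∎

### 6.1 The Routing Table

A scale rule at $p$ is *useful* if it is a cheapest rule for some target $q\ne p$.

**Lemma 6.2.** *The useful rules at $p$ belong to $O(\log n)$ scales.*

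*Proof.* Suppose that a rule of scale $i$ is cheapest for $q$, and let $\Delta=d(p,q)$. By (2) and Lemma 5.1, its price is at least $\Delta+2\delta_i$, and $\Delta\le3D_i$. So the price is at least $(1+\varepsilon^2/3)\Delta$. Lemma 6.1 also gives $2\delta_i\le5\varepsilon\Delta$. Hence
$$a_i/3\le\Delta\le6a_i/\varepsilon.$$

We claim that some record of $p$ has distance in $[\gamma\Delta,4\Delta/\gamma]$ from $p$. This distance is then within a factor $\varepsilon^{-O(1)}$ of $a_i$. Since $a_{i+1}>a_i/\varepsilon$, each record accounts for $O(1)$ scales, and the lemma follows from Lemma 5.2.

Suppose that the claim fails. Let $c$ be the earliest vertex with $d(p,c)\le4\Delta/\gamma$. It is a record, so $d(p,c)<\gamma\Delta$. It follows that $\mu(c)\ge3\Delta/\gamma$, that $p\in T_c$ with $\operatorname{dep}(p)\le2\gamma\Delta$, and that
$$0<d(q,c)\le(1+\gamma)\Delta\le\gamma\mu(c)/2.$$
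By Lemma 5.3, the tree rule of $c$ applies to $q$. By (6), $d(c,c')\le(1+\gamma)\Delta/(1-2\gamma)$. The price of this rule is therefore at most
$$\left(\frac{(1+6\gamma)(1+\gamma)^2}{1-2\gamma}+2\gamma\right)\Delta\le(1+13\gamma)\Delta<(1+\varepsilon^2/3)\Delta.$$
It is cheaper than the scale rule, a contradiction. ∎

Prices are real numbers, so we store only the outcomes of the comparisons between them.

**Lemma 6.3.** *A table of $O((m+\varepsilon^{-2})\log^2n)$ bits suffices to find a cheapest rule at $p$ from $\ell(q)$.*

*Proof.* *Scale rules.* We list the $O(m\log n)$ useful scale rules by increasing price. An entry names an order, two ranks and a neighbor, which takes $O(\log n)$ bits. The first entry that matches $\ell(q)$ is the cheapest useful rule for $q$.

*Tree rules.* Let $p\in T_c$. The proper descendants of $c$ in $F$ form an interval in the first preorder. So do the targets that are sent down to any given child of $p$ in $T_c$. We store these $O(1/\gamma)$ intervals with the corresponding children, and the parent of $p$. Over all trees containing $p$, this takes $O(\varepsilon^{-2}\log^2n)$ bits.

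For every target, the price of the rule of $c$ at $p$ is at least $6\gamma\operatorname{dep}(p)$ and at most $(2+6\gamma)\cdot2\gamma\mu(c)$. So it lies in the range $[6\gamma\, d(p,c),\,5\gamma\mu(c))$. By (5), the range of any earlier root starts above $5\gamma\mu(c)$. Hence the cheapest applicable tree rule is the one with the latest root. We store the trees in the order of their roots.

*Comparing the two kinds.* Consider a stored scale rule of price $\psi$. Among the roots $c$ with $p\in T_c$ and $5\gamma\mu(c)>\psi$, let $c^*$ be the latest; the first vertex always qualifies. Tree rules with later roots cost less than $\psi$, and those with earlier roots cost more.

For $c^*$ itself, both price formulas increase with $\operatorname{dep}(c')$. So for each direction, up or down, the comparison with $\psi$ is decided by one threshold in the second preorder. We store $c^*$ and the two thresholds with the scale rule, in $O(\log n)$ further bits. ∎

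### 6.2 The Stretch Factor

Each step lowers $\Psi$ by at least the length of the step.

**Lemma 6.4.** *If a rule of price $\psi$ at $p$ sends the target $q$ to $s$, then $|ps|+\Psi(s,q)\le\psi$.*

*Proof.* First consider a scale rule that comes from $(I,s,\varphi)$, so that $\psi=\varphi+3\delta_i$. Let $z=z_i(q)$. By (P2), $|ps|\le\varphi$, which settles the case $s=q$. If $s=z$, then $\Psi(s,q)\le2\delta_i$ by Lemmas 5.1 and 6.1. In all other cases, (P2) gives a rule for $z$ at $s$ of price at most $\varphi-|ps|$. Its scale rule in the same hierarchy applies to $q$ and costs at most $\psi-|ps|$.

Now consider a tree rule. Again $|ps|\le\psi$, which settles the case $s=q$. If the packet moves down to $s=c'$, then Lemma 6.1 and (6) give
$$\Psi(c',q)\le4\gamma\, d(c,c')\le6\gamma\operatorname{dep}(c')=\psi-|ps|.$$
In all other cases, the rule of the same tree at $s$ costs at most $\psi-|ps|$. ∎

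**Lemma 6.5.** *Every packet from $p$ reaches its target $q$ along a path of length at most $(1+5\varepsilon)\,d(p,q)$.*

*Proof.* Let $p=p_0,p_1,\dots$ be the route. By Lemma 6.1, a rule is available until the packet is at $q$. By Lemma 6.4, $|p_jp_{j+1}|\le\Psi(p_j,q)-\Psi(p_{j+1},q)$. So no vertex repeats, and the packet arrives. Summing the inequalities bounds the length by $\Psi(p,q)$, and Lemma 6.1 completes the proof. ∎

### 6.3 The Preprocessing Time

**Lemma 6.6.** *The labels and tables can be computed in expected time polynomial in $n$.*

*Proof.* There are at most $n^2$ scales. Visibility in a patch can be tested by walking through its triangles. This gives the sets $N(x)$ and, by Observation 3.1, all distances and trees that we use.

The only object of Section 4 that may be too large is $H$. The proof of Lemma 4.2(ii) uses only paths of $H$ within distance $O(D)$ of a vertex. We therefore build only this part of $H$ and apply Fact B to its components. It involves $O(nt)$ grid lines and so has polynomial size.

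The constructions of Section 5 take polynomial time as described. Finally, we find the useful rules and the thresholds by evaluating all prices for all pairs $(p,q)$. ∎

We can now prove the main result.

**Theorem 2.1 (restated).** *For $0<\varepsilon<1$, the visibility graph of a polygonal domain with $n$ vertices has routing schemes of stretch factor at most $1+\varepsilon$ with (a) labels of $O(\varepsilon^{-12}\log n)$ bits and tables of $O(\varepsilon^{-28}\log^2n)$ bits, and with (b) labels of $O(\log n)$ bits and tables of $O(\varepsilon^{-24}\log^{23}n)$ bits. Both can be computed in expected polynomial time.*

*Proof.* If $\varepsilon<1/n$, storing a first edge for every target meets both bounds. Otherwise, divide $\varepsilon$ by a large constant and apply Section 5. The partial schemes are needed with $t=\lceil2/\varepsilon^2\rceil$. Lemma 4.3 gives $k=O(\varepsilon^{-12})$ and $m=O(\varepsilon^{-28})$. Lemma 4.6 gives $k=1$ and $m=O(\varepsilon^{-24}\log^{21}n)$. The labels have $O(k\log n)$ bits, and the remaining claims are Lemmas 6.3, 6.5 and 6.6. ∎

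## 7 Conclusion

Logarithmic labels and polylogarithmic tables suffice for nearly shortest routes in every polygonal domain, however many holes it has.

Three questions remain. First, can the tables be reduced to $O(\log n)$ bits for fixed $\varepsilon$, as in simple polygons [1]? Our extra factor comes from the number of scales in Lemma 6.2. Second, can one scheme combine the labels of part (b) with the tables of part (a), preferably with a small exponent of $1/\varepsilon$? Third, can the preprocessing be done in near-linear time? For fixed $\varepsilon$, all tables together now have near-linear size, so the size of the output is no obstacle.
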